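# A short proof of Shvartsman's quadratic-time Lipschitz selection theorem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a closed half-plane is attached to each point of an $N$-point pseudometric space. Shvartsman proved that $O(N^2)$ operations suffice either to rule out a $\lambda$-Lipschitz selection or to construct a $3\lambda$-Lipschitz one. We give a self-contained proof of about a page. The selection comes from two explicit maximum formulas, with no linear programming, Helly's theorem or analysis of planar configurations. The same argument proves the correctness of Shvartsman's original Projection Algorithm. For compact convex sets, it also lowers the constant in one of his selection criteria from 5 to 3.

## 1. Introduction

Let $(M,\rho)$ be a pseudometric space, where the distances $0$ and $+\infty$ are allowed. The plane carries the norm $\|u\|=\max(|u_1|,|u_2|)$, with unit ball $Q=[-1,1]^2$. A map $f:M\to\mathbb R^2$ is *$\lambda$-Lipschitz* if $\|f(x)-f(y)\|\le\lambda\rho(x,y)$ for all $x,y$. It is a *selection* of a set-valued map $F$ if $f(x)\in F(x)$ for all $x$. As in [S25], an *operation* is an exact arithmetic operation or comparison on real numbers, or a memory access.

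**Theorem 1** (Shvartsman [S25, Theorem 1.3]). *There is an algorithm which, given $\lambda>0$, an $N$-point pseudometric space $(M,\rho)$, and a closed half-plane $F(x)\subset\mathbb R^2$ for each $x\in M$, does one of the following.*

- *(No Go) It correctly reports that $F$ has no $\lambda$-Lipschitz selection.*
- *(Success) It returns a $3\lambda$-Lipschitz selection of $F$.*

*It uses at most $CN^2$ operations and units of memory, where $C$ is an absolute constant.*

### Previous work

The only earlier proof of Theorem 1 that I know is in [S25], which builds on [S02, S23]. Its *Projection Algorithm* solves $O(N)$ planar linear programs by the linear-time method of Megiddo [Me] and Dyer [D]. The correctness proof uses Helly-type results, lemmas on nearest points in nested convex sets, and an approximation argument that reduces the problem to two half-planes. The two-half-plane estimate [S25, Proposition 4.3] then takes twelve lemmas, which run through the positions of the half-planes relative to each other and to the axes.

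Related results do not give Theorem 1.

- The algorithm of Hochbaum and Naor [HN] gives the factor 1 instead of 3, but takes $O(N^4\log N)$ operations [S25, §7.2].
- Fefferman and Pegueroles [FP] use $O(N\log N)$ operations when $M\subset\mathbb R^n$, but select from enlarged polytopes.
- The finiteness principle for Lipschitz selections has other proofs, in [FS] and, for the plane, in [S21]. These do not give the constant 3.

### What is new

1. Section 2 proves Theorem 1 with a simpler algorithm and uses no outside result. One inequality, (3) below, replaces the geometric analysis, and the linear programs disappear.
2. The theorem in [S25] is phrased for the Projection Algorithm in particular. Section 3 shows that the last step of that algorithm is a special case of our Lemma 3, and so proves that version too.
3. For compact convex sets, Section 4 improves the constant in the criterion of [S23, Theorem 1.10] from 5 to 3.

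The plan of selecting from rectangles and then moving along a diagonal is Shvartsman's [S02, S25]. Rectangles determined by pairs of points appear in [S23]. Our test functions are Fourier–Motzkin combinations, and the maximum formulas are those of McShane's extension theorem [Mc]. The new ingredient is Lemma 3 and its proof.

## 2. Proof of Theorem 1

Replacing $\rho$ by $\lambda\rho$, we assume $\lambda=1$. The relation $\rho(x,y)<\infty$ is an equivalence relation. Its classes can be found in $O(N^2)$ operations and treated separately, so we also assume that $\rho$ is finite. Write
$$
F(x)=\{u:\ell_x(u)\le0\},\qquad \ell_x(u)=\langle h(x),u\rangle+\alpha(x),\qquad |h_1(x)|+|h_2(x)|=1.
$$
Each $\ell_x$ is then 1-Lipschitz on the plane. Define the sign vector $s(x)$ by $s_i(x)=1$ if $h_i(x)\ge0$ and $s_i(x)=-1$ otherwise.

For every ordered pair $x,y\in M$ and every $i\in\{1,2\}$ with $s_i(x)\ne s_i(y)$, define the *test function*
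$$
\varphi_{x,y,i}(u)=|h_i(y)|\,\ell_x(u)+|h_i(x)|\,\bigl(\ell_y(u)-\rho(x,y)\bigr).
$$
It has two properties.

**(A)** If $\ell_x(u)\le0$ and $\ell_y(u)\le\rho(x,y)$, then $\varphi_{x,y,i}(u)\le0$.

**(B)** It does not depend on $u_i$, whose coefficient is $|h_i(x)h_i(y)|\,(s_i(x)+s_i(y))=0$.

Call $g:M\to\mathbb R^2$ *admissible* if it is 1-Lipschitz and $\varphi_{x,y,i}(g(x))\le0$ for all test functions. Every 1-Lipschitz selection $g$ is admissible by (A), because $\ell_y(g(x))\le\ell_y(g(y))+\rho(x,y)\le\rho(x,y)$.

The algorithm finds an admissible map and then corrects it to a selection.

**Lemma 2.** *In $O(N^2)$ operations one can find an admissible map or determine that none exists.*

*Proof.* By (B), each of the at most $2N^2$ tests has the form $a\,g_j(x)\le b$, where $j=3-i$. If some test has $a=0>b$, there is no admissible map. Otherwise the tests amount to
$$
L_j(x)\le g_j(x)\le U_j(x)\qquad(x\in M,\ j=1,2).
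$$
Here $L_j(x)$ is the largest lower bound imposed on $g_j(x)$, or $-\infty$ if there is none. Likewise $U_j(x)$ is the smallest upper bound, or $+\infty$. A 1-Lipschitz solution can exist only if
$$
L_j(y)-\rho(x,y)\le U_j(x)\qquad\text{for all }x,y,j.\tag{1}
$$
If (1) holds, let $m$ be the minimum of $0$ and all the $U_j(x)$, and put
$$
g_j(x)=\max\Bigl\{m,\ \max_{y\in M}\bigl(L_j(y)-\rho(x,y)\bigr)\Bigr\}.
$$
This function is finite, and it is 1-Lipschitz as a maximum of 1-Lipschitz functions. Taking $y=x$ gives $g_j\ge L_j$, and (1) gives $g_j\le U_j$. Computing the bounds, checking (1) and computing $g$ each take one pass over the pairs $(x,y)$. ∎

**Lemma 3.** *Let $g$ be admissible and put $\delta(x)=\ell_x(g(x))$. Define*
$$
r(x)=\max\Bigl\{0,\ \max_{y\in M}\bigl(\delta(y)-2\rho(x,y)\bigr)\Bigr\},\qquad f(x)=g(x)-r(x)\,s(x^*),\tag{2}
$$
*where $x^*$ is any point $y$ attaining the inner maximum. Then $f$ is a 3-Lipschitz selection of $F$.*

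*Proof.* For an ordered pair $(x,y)$, let $I=\{i:s_i(x)\ne s_i(y)\}$ and
$$
p=\sum_{i\in I}|h_i(x)|,\qquad q=\sum_{i\in I}|h_i(y)|.
$$
Then $p,q\in[0,1]$ and $\langle h(x),s(y)\rangle=1-2p$. Sum the inequalities $\varphi_{x,y,i}(g(x))\le0$ over $i\in I$, and use $\ell_y(g(x))\ge\delta(y)-\rho(x,y)$. This gives
$$
q\,\delta(x)\le p\,\bigl(2\rho(x,y)-\delta(y)\bigr).\tag{3}
$$

*The map $f$ is a selection.* Take $p,q$ for the pair $(x,x^*)$, so that
$$
\ell_x(f(x))=\delta(x)-r(x)+2p\,r(x).
$$
Taking $y=x$ in (2) shows that $\delta(x)\le r(x)$. So $\ell_x(f(x))\le0$ if $p\,r(x)=0$. Otherwise (3) reads $q\,\delta(x)\le-p\,r(x)<0$. Then $\delta(x)$ is negative, so $\delta(x)\le q\,\delta(x)\le-p\,r(x)$. Hence
$$
\ell_x(f(x))\le(p-1)\,r(x)\le0.
$$

*The map $f$ is 3-Lipschitz.* It suffices to show that $e(x)=r(x)s(x^*)$ is 2-Lipschitz. The function $r$ is 2-Lipschitz, as a maximum of 2-Lipschitz functions. So if $s(x^*)=s(y^*)$ or $r(x)r(y)=0$, then
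$$
\|e(x)-e(y)\|=|r(x)-r(y)|\le2\rho(x,y).
$$

In the remaining case $r(x),r(y)>0$, and hence $\delta(x^*),\delta(y^*)>0$. Take $p,q$ for the pair $(x^*,y^*)$. The signs differ in some coordinate $i$, where one of $h_i(x^*),h_i(y^*)$ is negative, so $p+q>0$. Exchanging $x$ and $y$ if necessary, assume $p\le q$. By (3),
$$
0<\delta(x^*)\le\frac pq\bigl(2\rho(x^*,y^*)-\delta(y^*)\bigr).
$$
The bracket is therefore positive, and $p/q\le1$ gives $\delta(x^*)+\delta(y^*)\le2\rho(x^*,y^*)$. By the triangle inequality,
$$
\|e(x)-e(y)\|\le r(x)+r(y)\le2\rho(x^*,y^*)-2\rho(x,x^*)-2\rho(y,y^*)\le2\rho(x,y).\qquad∎
$$

**The algorithm.** Apply Lemma 2. If there is no admissible map, report No Go. This is correct because every 1-Lipschitz selection is admissible. Otherwise return the map $f$ in (2), which takes one more pass over the pairs $(x,y)$. The total work is $O(N^2)$, and only $O(N)$ numbers are stored besides the input. This proves Theorem 1. ∎

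## 3. The original Projection Algorithm

We keep the notation and normalizations of Section 2. They lose nothing here, because the Projection Algorithm depends only on $\lambda\rho$ and treats classes at infinite distance independently. For $S\subset\mathbb R^2$, let $\operatorname{box}S$ be the product of its two coordinate projections. By (B):

**(C)** A test function that is nonpositive on $S$ is nonpositive on $\operatorname{box}S$.

The algorithm in [S25, Theorem 1.3] forms the sets
$$
G(x)=\bigcap_{y}\bigl(F(y)+\rho(x,y)Q\bigr)=\{u:\ell_y(u)\le\rho(x,y)\text{ for all }y\},
$$
$$
T(x)=\operatorname{box}G(x),\qquad T'(x)=\bigcap_y\bigl(T(y)+\rho(x,y)Q\bigr).
$$
It reports No Go if one of them is empty. Otherwise it lets $g(x)$ be the center of the set of points of $T'(x)$ nearest to the origin. It returns the point of $G(x)$ nearest to $g(x)$.

**Proposition 4.** *This last nearest point is unique, and the Projection Algorithm has all the properties stated in Theorem 1.*

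*Proof.* A 1-Lipschitz selection of $F$ is also a selection of $G$, $T$ and $T'$, so a No Go report is correct. Suppose that all these sets are nonempty.

*The map $g$ is 1-Lipschitz.* Write $T(y)=T_1(y)\times T_2(y)$. The $j$-th side of $T'(x)$ has endpoints
$$
a_j(x)=\max_y\bigl(\inf T_j(y)-\rho(x,y)\bigr),\qquad b_j(x)=\min_y\bigl(\sup T_j(y)+\rho(x,y)\bigr).
$$
Each is 1-Lipschitz or identically infinite. Hence the distance $d=\max(0,a_1,a_2,-b_1,-b_2)$ from the origin to $T'$ is 1-Lipschitz. So is
$$
g_j=\tfrac12\bigl(\max(a_j,-d)+\min(b_j,d)\bigr).
$$
Note also that $g(x)\in T'(x)\subset T(x)$.

*Applying Lemma 3.* Give $M\times M$ the pseudometric in which $(x,y)$ and $(x',y')$ are at distance $\rho(x,x')$. Attach to $(x,y)$ the half-plane defined by the affine function $\ell_y-\rho(x,y)$. Every $u\in G(x)$ satisfies
$$
\ell_y(u)-\rho(x,y)\le0,\qquad \ell_{y'}(u)-\rho(x',y')\le\rho(x,y')-\rho(x',y')\le\rho(x,x').
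$$
By (A) and (C), the map $(x,y)\mapsto g(x)$ is admissible, so Lemma 3 gives a 3-Lipschitz selection. Points with the same first coordinate are at distance zero, so this selection depends only on $x$. It is therefore a 3-Lipschitz map $f$ on $M$ with $f(x)\in G(x)\subset F(x)$.

Each function $x\mapsto\ell_y(g(x))-\rho(x,y)$ is 2-Lipschitz. So the maximum over $(x',y)$ in (2) is attained with $x'=x$, and
$$
\|f(x)-g(x)\|=r(x)=\max\Bigl\{0,\ \max_y\bigl(\ell_y(g(x))-\rho(x,y)\bigr)\Bigr\}.\tag{4}
$$

*The point $f(x)$ is the unique nearest point.* This is clear if $r(x)=0$. Otherwise let $y$ attain the maximum in (4). The half-plane $\{\ell_y\le\rho(x,y)\}$ contains $G(x)$ but omits the point $g(x)\in\operatorname{box}G(x)$. Hence both coordinates of $h(y)$ are nonzero. Every $u\in G(x)$ satisfies $\langle h(y),g(x)-u\rangle\ge r(x)$. If also $\|g(x)-u\|\le r(x)$, this forces $u=g(x)-r(x)s(y)$. So $f(x)$ equals this point, and no other point of $G(x)$ is as close to $g(x)$.

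*Cost.* By definition, $T(x)$ is given by four linear programs with two variables and $N$ constraints. Such a program can be solved, or found infeasible or unbounded, in $O(N)$ operations and memory [D, Me]. The formulas above give everything else in $O(N)$ operations per point. ∎

The theorem of Megiddo and Dyer is used only for the cost of this particular algorithm. Section 2 does not need it.

## 4. A consequence for convex sets

**Corollary 5.** *Let $(M,\rho)$ be any pseudometric space, let $\lambda>0$, and let each $F(x)\subset\mathbb R^2$ be nonempty, compact and convex. Put*
$$
R(x,x')=\operatorname{box}\bigl(F(x)\cap(F(x')+\lambda\rho(x,x')Q)\bigr).
$$
*If $R(x,x')$ meets $R(y,y')+\lambda\rho(x,y)Q$ for all $x,x',y,y'\in M$, then $F$ has a $3\lambda$-Lipschitz selection.*

This criterion appears with the constant 5 in [S23, Theorem 1.10]. Its hypothesis holds whenever every restriction of $F$ to at most four points has a $\lambda$-Lipschitz selection. So the corollary also reproves the planar finiteness principle of [S02], with the constant 3 obtained in [S23].

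*Proof.* As before, assume that $\lambda=1$ and $\rho$ is finite. Take any finite set of pairs $(x,H)$, where $H\supset F(x)$ is a closed half-plane. Put $(x,H)$ and $(x',H')$ at distance $\rho(x,x')$, and attach the half-plane $H$ to $(x,H)$.

By (A) and (C), the test functions of the ordered pair $(x,H),(x',H')$ are nonpositive on the nonempty set $R(x,x')$. So none is a positive constant. Also, a lower bound imposed at $(y,K)$ holds throughout some $R(y,y')$, and an upper bound imposed at $(x,H)$ holds throughout some $R(x,x')$. These two sets contain points at distance at most $\rho(x,y)$, so (1) holds. Lemmas 2 and 3 now give a 3-Lipschitz map $f$, defined on the points $x$ involved, with $f(x)\in H$ for every chosen pair.

For each $x$ involved, we may include the four half-planes that define $\operatorname{box}F(x)$. Hence, in the compact space $\prod_{x\in M}\operatorname{box}F(x)$, any finitely many of the closed conditions
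$$
f(x)\in H\quad(H\supset F(x)),\qquad\|f(x)-f(y)\|\le3\rho(x,y)
$$
can be satisfied together. By compactness, some $f$ satisfies all of them. It is a selection, because $F(x)$ is the intersection of the closed half-planes that contain it. ∎
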